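\documentclass[showkeys]{revtex4}
\usepackage[tbtags]{amsmath}

\begin{document}
\title{Constraints on gluon polarization from jets: the second solution
and how to remove it.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at next to leading order, and at any higher order, a single
inclusive spin dependent proton-proton cross section at a fixed hard scale
admits at most two gluon polarizations. They are mirror images about a center
set by the quarks. For jets we find this center at Born level: with five
flavors, every jet and dijet distribution depends on $\Delta g$ only through
$\Delta g+\Delta\Sigma/3$, up to at most $1/88$ of the gluon-gluon term.
QCD evolution breaks the reflection with a definite sign. The energy dependence
of jet production therefore gives $\Delta g$, sign included, by a formula that
is linear in the data and holds at any order. At leading order it also gives a
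sum rule for the truncated first moment. Neither requires positivity or a
parametrization of $\Delta g$.
\end{abstract}

\maketitle

\section{Introduction}

The share of the nucleon spin carried by gluons is constrained most strongly by
double spin asymmetries measured at RHIC. Navarro and Sassot \cite{NS} combined
early {\sc Phenix} pion data with deep inelastic scattering (DIS) in a next to
leading order (NLO) fit. From the profile of $\chi^2$ against the first moment
of $\Delta g$, they found that both data sets favor the same positive value.
Later fits with jets established a positive polarization for $x>0.05$
\cite{DSSV} and have been extended to the next order
\cite{BDSSV,NNPDF,Nocera}.

These asymmetries are quadratic in $\Delta g$ \cite{JSKV}, so one minimum of
$\chi^2$ need not be the whole answer. Their weak sensitivity to the sign was
noticed early \cite{JSV,HKS}. The JAM collaboration then found that, without
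the positivity condition $|\Delta g|\le g$ that was crucial in \cite{NS}, a
large negative solution describes jets and pions equally well
\cite{Zhou,Whitehill}. This solution has since been rejected with outside
information: the positivity of the Higgs cross section \cite{dFFV}, or lattice
results together with large-$x$ DIS \cite{Karpie,HuntSmith}. Dijets have also
been proposed as a test \cite{Cold}. These studies rely on fitted
parametrizations. They do not show that there are only two solutions, nor
whether jets alone can ever separate them.

In the following we answer both questions analytically. We prove that there is
no third solution, locate the second one, and show that at Born level it
survives any angular or rapidity selection of jets, up to a small bounded term.
We then obtain $\Delta g$ uniquely from the energy dependence. We perform no new
fit. Throughout we assume leading power collinear factorization with massless
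quarks, and take the quark distributions at one scale $\mu$ as known.

\section{Two solutions}

Consider a jet or hadron of transverse momentum $p_T$, integrated over
rapidity, and set $\mu=p_T$ and $\tau=4p_T^2/s$. The spin dependent cross
section is $A_{LL}$ times the unpolarized one. At any order it has the form
\begin{equation}
O(\tau,\mu)\equiv\frac{p_T^4}{\tau}\frac{d\Delta\sigma}{dp_T^2}
=A\otimes\Delta g\otimes\Delta g+2B\otimes\Delta g+C ,
\label{O}
\end{equation}
where $(f\otimes h)(\tau)=\int (dx/x)\,f(x)h(\tau/x)$. The distributions
$A,B,C$ are supported in $\tau\le1$ and contain the partonic cross sections and
any fragmentation functions. $A$ is independent of the quark distributions, $B$
is linear in them, and $C$ is quadratic. At fixed $\mu$, $\tau$ is scanned by
varying the beam energy.

J\"ager {\it et al.} \cite{JSKV} wrote the Mellin moments of Eq.~(\ref{O}) as a
quadratic polynomial and used its extremum to estimate a lower bound on
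$A_{LL}^{\pi}$. Moments require data down to $\tau=0$, but a limited range is
enough to count the solutions.

Let $\ell(f)$ be the infimum of $\ln(1/x)$ over the support of $f$. The
Titchmarsh convolution theorem \cite{Titchmarsh}, which holds for distributions
supported on a half line in $\ln(1/x)$, states that
\begin{equation}
\ell(f\otimes h)=\ell(f)+\ell(h).
\label{tit}
\end{equation}
We assume $\ell(A)=0$, meaning that the gluon-gluon term does not vanish
identically near threshold. For jets this is explicit at Born level, see
Eq.~(\ref{born}) below. A truncated series is a polynomial in $\alpha_s$, so it
can then violate the condition for at most finitely many values of $\alpha_s$.

\medskip\noindent
{\bf Result 1.} {\it If $\Delta g$ and $\Delta g'$ give the same $O$ for
$\tau>\tau_0$, then on the whole range $x>\sqrt{\tau_0}$ either
$\Delta g'=\Delta g$ or $A\otimes(\Delta g+\Delta g')=-2B$. There are at most
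two different solutions on that range. Conversely, if $A\otimes m=-B$, then
$\Delta g$ and its mirror image $2m-\Delta g$ give the same $O$.}

\medskip
To see this, write the difference of the two cross sections as $h\otimes k$,
with
\[
h=\Delta g'-\Delta g,\qquad k=A\otimes(\Delta g+\Delta g')+2B .
\]
By Eq.~(\ref{tit}), $\ell(h)+\ell(k)\ge\ln(1/\tau_0)$. One of the two terms is
at least half of this, so $h$ or $k$ vanishes for $x>\sqrt{\tau_0}$. If
$\Delta g'$ and $\Delta g''$ both belong to the second case, then
$A\otimes(\Delta g'-\Delta g'')$ vanishes on that range. Since $\ell(A)=0$, so
does $\Delta g'-\Delta g''$. The converse holds because
$\Delta g'=2m-\Delta g$ gives $k=0$.

For jets the center $m$ exists order by order in $\alpha_s$, since solving for
it only requires inverting the Born term of $A$. In the variable
$u=\ln(1/\tau)$ that term is $u^{-1/2}\phi(u)$, with $\phi$ smooth and
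$\phi(0)\neq0$. Convolving with $u^{-1/2}$ and differentiating turns it into
$\pi\phi(0)\delta(u)$ plus a smooth kernel, which has a Volterra inverse.
Flavor symmetry and charge conjugation imply that, for jets, $B$ and $m$ involve
only the singlet $\Delta\Sigma=\sum_q(\Delta q+\Delta\bar q)$.

Result 1 has two consequences for fits. First, a $\chi^2$ built from such data
is invariant under the reflection. If $\Delta g$ is varied freely at fixed
quarks, the profile in any moment of $\Delta g$ is symmetric about the same
moment of $m$. Second, if both solutions obey $|\Delta g|\le g$, then so does
their average $m$. Hence, if $|m|>g$ on some interval, positivity leaves at
most one solution, whatever the measured asymmetry is.

\section{Comparison}

The center could in principle change with the scattering angle, and then two
angular bins would fix the sign. We now compare the subprocesses and find that
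for jets it hardly changes at all.

Let $w=\hat t\hat u/\hat s^2=p_T^2/\hat s$, so that $0<w\le1/4$. For jets that
are not flavor tagged, the Born cross section is
\begin{equation}
\frac{d^3\Delta\sigma}{dy_1dy_2dp_T^2}
=\frac{\pi\alpha_s^2x_1x_2}{\hat s^2}\,\frac{1-w}{w}\,\Phi,\qquad
\Phi=\sum_{ij}h_{ij}(w)\,\Delta f_i(x_1)\Delta f_j(x_2).
\label{dijet}
\end{equation}
Table~\ref{tab} lists the standard polarized matrix elements \cite{Craigie} and
their contributions to $h_{ij}$. A channel with distinguishable final partons
is added to its image under $t\leftrightarrow u$. One with identical final
partons is counted once. The last column follows from $t^2+u^2=1-2w$ and
\[
\frac{1-u^2}{t^2}+\frac{1-t^2}{u^2}=\frac{2(1-w)}{w},\qquad
\frac{1-u^2}{u}+\frac{1-t^2}{t}=-\frac{1-w}{w},\qquad
\frac{u^2}{t}+\frac{t^2}{u}=-\frac{1-3w}{w},
\]
where $t=\hat t/\hat s$ and $u=\hat u/\hat s$.

\begin{table}[hbt]
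\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc} \hline\hline
channel & $\frac12(|M_{++}|^2-|M_{+-}|^2)/g_s^4$ &
contribution to $h_{ij}$\\ \hline
$gg\to gg$ & $\frac92\left(\frac{2}{tu}-3+tu\right)$ & $\frac92(2-w)$\\
$gg\to q\bar q$ & $-(t^2+u^2)\left(\frac{1}{6tu}-\frac38\right)$ & $-r$\\
$qg\to qg$ & $(1-u^2)\left(\frac1{t^2}-\frac{4}{9u}\right)$ & $\frac{22}{9}$\\
$qq'\to qq'$, $q\bar q'\to q\bar q'$ & $\frac49\frac{1-u^2}{t^2}$ & $\frac89$\\
$qq\to qq$ &
$\frac49\left(\frac{1-u^2}{t^2}+\frac{1-t^2}{u^2}\right)-\frac{8}{27tu}$ &
$\frac89-\frac{8}{27(1-w)}$\\
$q\bar q\to q'\bar q'$ & $-\frac49(t^2+u^2)$ & $-\frac{8w(1-2w)}{9(1-w)}$\\
$q\bar q\to q\bar q$ &
$\frac49\left(\frac{1-u^2}{t^2}-t^2-u^2\right)+\frac{8u^2}{27t}$ &
$\frac89-\frac{8w(1-2w)}{9(1-w)}-\frac{8(1-3w)}{27(1-w)}$\\
$q\bar q\to gg$ & $-(t^2+u^2)\left(\frac{32}{27tu}-\frac83\right)$ &
$-\frac{32}{9}r$\\ \hline\hline
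\end{tabular}
\caption{\label{tab} Color averaged Born matrix elements, per final flavor.
Here $r(w)=(1-2w)(4-9w)/[12(1-w)]$.}
\end{table}

We let subscripts $1,2$ denote the arguments $x_1,x_2$, and define the
nonsinglet combinations $T_q=\Delta q+\Delta\bar q-\Delta\Sigma/n_f$ and
$V_q=\Delta q-\Delta\bar q$. Adding the channels gives
\begin{equation}
\Phi=a(w)\,\Delta g_1\Delta g_2
+\frac{22}{9}(\Delta g_1\Delta\Sigma_2+\Delta\Sigma_1\Delta g_2)
+d(w)\,\Delta\Sigma_1\Delta\Sigma_2+\Phi_{NS},
\label{Phi}
\end{equation}
with $c=5-20w+18w^2+3n_fw(1-2w)$ and
\begin{align*}
a&=\frac92(2-w)-n_fr,\qquad d=\frac89-\frac{4(1+c)}{27n_f(1-w)},\\
\Phi_{NS}&=-\frac{4}{27(1-w)}\sum_q
\left[(1+c)\,T_{q1}T_{q2}+(1-c)\,V_{q1}V_{q2}\right].
\end{align*}
The quark-gluon coefficient is exactly constant. For $n_f=5$, which we use from
here on, the gluon-gluon coefficient is nearly constant:
\begin{equation}
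e(w)\equiv a(w)-\frac{22}{3}=\frac{w(11-36w)}{12(1-w)}
=\frac1{12}-\frac{(1-6w)^2}{12(1-w)} .
\label{e}
\end{equation}
The two forms show that $0\le e\le1/12$ at all angles. Completing the square in
Eq.~(\ref{Phi}) proves the following.

\medskip\noindent
{\bf Result 2.} {\it With $G=\Delta g+\Delta\Sigma/3$, at all angles and
momentum fractions,
\begin{equation}
\Phi=\frac{22}{3}\,G_1G_2+e(w)\,\Delta g_1\Delta g_2
+\left(d-\frac{22}{27}\right)\Delta\Sigma_1\Delta\Sigma_2+\Phi_{NS},
\qquad 0\le\frac{e}{22/3}\le\frac1{88}.
\label{eff}
\end{equation}
The reflection $\Delta g\to-\Delta g-\frac23\Delta\Sigma$ changes $\Phi$ by
exactly $\frac23e\,(G_1\Delta\Sigma_2+\Delta\Sigma_1G_2)$.}

\medskip
The idea of one effective density comes from unpolarized jets, where it is
$g+\frac49\Sigma$ \cite{CM}. Equation~(\ref{eff}) is its spin dependent
counterpart, with a different coefficient and a bounded remainder.

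Any Born level jet or dijet bin, with any cuts, is an integral of $\Phi$ with a
nonnegative weight. Denote this integral by $\langle\cdots\rangle$, normalized
so that the first term of Eq.~(\ref{eff}) gives $\langle G_1G_2\rangle$. If the
reflection is made at the scale of the bin, then
\begin{equation}
|\Delta\sigma'-\Delta\sigma|\le\frac1{132}
\big\langle|G_1\Delta\Sigma_2|+|\Delta\Sigma_1G_2|\big\rangle .
\label{bound}
\end{equation}
For $\Delta\Sigma\simeq G$ this is $1.5\%$ of the leading term. By comparison,
the inclusive jet point with the best relative precision in \cite{STAR} is
$A_{LL}=0.0182\pm0.0028$ (stat.), a $15\%$ measurement. Dijets at one scale can
thus reject a particular negative fit that has the wrong $|G|$ \cite{Cold}. At
Born level they cannot reject the negative branch itself unless they reach
percent accuracy.

The square becomes exact once $\Phi$ is averaged over $w$ with a fixed
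nonnegative weight. Denoting this average by a bar, we have
\begin{equation}
X(x_1,x_2)\equiv\frac{\bar\Phi-\bar\Phi_{NS}}{\bar a}
=G_1G_2+\lambda\,\Delta\Sigma_1\Delta\Sigma_2,\qquad
G=\Delta g+\kappa\Delta\Sigma,
\label{X}
\end{equation}
where $\kappa=22/(9\bar a)$ and $\lambda=(\bar d-22\kappa/9)/\bar a$. From now
on $G$ is defined with this $\kappa$. For every weight,
\begin{equation}
\frac{88}{267}\le\kappa\le\frac13,\qquad -\frac1{70}<\lambda<0 .
\label{ranges}
\end{equation}
The first range follows from $22/3\le a\le89/12$. For the second, note that
$(1+c)/(1-w)=6+w(1-12w)/(1-w)$ lies between $16/3$ and $217/36$. Hence
$0.7102<d<0.731$, while $0.805<22\kappa/9\le22/27$. The value of $\kappa$
depends little on the number of flavors. For $n_f=4$ and $n_f=3$, $a(w)$ is
monotonic and $\kappa$ lies in $[22/69,16/49]$ and $[11/36,88/273]$,
respectively.

Dijets therefore measure $D\equiv X-\lambda\Delta\Sigma_1\Delta\Sigma_2=G_1G_2$,
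which fixes $G$ up to one overall sign. With $\delta f\equiv\int_{x_0}^1dx\,f$,
the two allowed values of the truncated moment are
\begin{equation}
\delta g_\pm=-\kappa\,\delta\Sigma\pm
\Big[\int_{x_0}^1\!\!\int_{x_0}^1dx_1dx_2\,D\Big]^{1/2}.
\label{two}
\end{equation}
For the round values $\delta g_+=0.2$ and $\delta\Sigma=0.3$, the second
solution is $\delta g_-\simeq-0.4$.

This accounts qualitatively for several findings of the fits. On the negative
branch $\Delta g=-|G|-\kappa\Delta\Sigma$. For $\Delta\Sigma>0$ it is larger in
magnitude than the positive solution \cite{Zhou,Whitehill}, and it violates
positivity wherever $|G|+\kappa\Delta\Sigma>g$. If other information forces
$\Delta g>-|G|$ at some $x$, the branch survives only with $\Delta\Sigma<0$
there. A sign change of $\Delta\Sigma$ near $x=0.4$ was indeed found when
lattice data were added \cite{Karpie}. It also explains why jets, lattice data
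and large-$x$ DIS were all needed in \cite{HuntSmith}: they supply $|G|$,
$\Delta g$ and $\Delta\Sigma$, respectively.

We return to the single inclusive cross section. Integrating Eq.~(\ref{dijet})
over rapidities, the Born kernel multiplying $\Delta f_i\otimes\Delta f_j$ in
Eq.~(\ref{O}) is
\begin{equation}
\frac{\pi\alpha_s^2}{2}\,\frac{(1-w)\,h_{ij}(w)}{\sqrt{1-4w}},\qquad
w=\frac{\tau}{4}.
\label{born}
\end{equation}
Its moments $f_N=\int_0^1dx\,x^{N-1}f$ with real $N>0$ are angular averages with
the positive weight $w^{N-1}(1-w)/\sqrt{1-4w}$. So
$m_N=-\kappa_N\Delta\Sigma_N$, and $\kappa_N$ and $\lambda_N$ obey
Eq.~(\ref{ranges}).

For pions, each outgoing parton is weighted by the $(2N+1)$-th moment $F_i$ of
its fragmentation function. The two partons of $qg\to qg$ have the same $p_T$,
so each takes half of the coefficient $22/9$, and
\begin{equation}
m^\pi_N=-\frac{\frac{11}{9}\sum_{i=q,\bar q}\Delta f_{i,N}\,(F_i+F_g)}
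{\frac92(2-\bar w)F_g-\frac12\bar r\sum_{i=q,\bar q}F_i}.
\end{equation}
This equals the jet center when all the $F_i$ are equal. At Born level, adding
pions to jets separates the two solutions only through the differences among
fragmentation functions.

\section{Combined energies}

The reflection does not commute with evolution, and we now show that the
mismatch has a definite sign. Let a dot denote
$(2\pi/\alpha_s)\,\partial/\partial\ln\mu^2$. The leading order equations
\cite{AP} become
\begin{equation}
\dot G=K\otimes G+S\otimes\Delta\Sigma,\qquad
\dot{\Delta\Sigma}=P_{qg}\otimes G+L\otimes\Delta\Sigma,
\label{evol}
\end{equation}
where
\[
K=P_{gg}+\kappa P_{qg},\qquad L=P_{qq}-\kappa P_{qg},\qquad
S=P_{gq}+\kappa(P_{qq}-P_{gg})-\kappa^2P_{qg}.
\]
The polarized kernels for $n_f=5$ are
\begin{align*}
P_{qq}&=\frac43\Big[\frac{2}{(1-z)_+}-1-z\Big]+2\delta(1-z),&
P_{qg}&=5(2z-1),\\
P_{gg}&=6\Big[\frac1{(1-z)_+}-2z+1\Big]+\frac{23}{6}\delta(1-z),&
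P_{gq}&=\frac43(2-z).
\end{align*}
As usual for truncated moments \cite{FM},
$\int_{x_0}^1dx\,P\otimes f=\int_{x_0}^1dx\,\hat P(b)f(x)$, with $b=1-x_0/x$
and $\hat P(b)=\int_{1-b}^1dz\,P(z)$. Explicitly,
\begin{align*}
\hat P_{qq}&=\frac83\ln b+2-\frac83b+\frac23b^2,&\hat P_{qg}&=5b(1-b),\\
\hat P_{gg}&=6\ln b+\frac{23}{6}-6b(1-b),&\hat P_{gq}&=\frac43b+\frac23b^2 .
\end{align*}
For $\kappa=1/3$ these give
\[
\hat S=\frac{-20\ln b+34b-10b^2-11}{18}.
\]
The derivative $[34-20(b+1/b)]/18$ is negative, so
$\hat S\ge\hat S(1)=13/18$. As a function of $\kappa$, $\hat S$ is concave, and
it is nonnegative at $\kappa=0$. Throughout the range (\ref{ranges}) we
therefore have
\begin{equation}
\hat S(b)\ge\frac{13}{6}\,\kappa>0.71,\qquad 0<b\le1 .
\label{S}
\end{equation}
Positively polarized quarks thus always push $\delta G$ upward. This raises
$|\delta G|$ on one branch and lowers it on the other.

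To use this, take all integrals from $x_0$ to 1 and define
\begin{equation}
Q=\int dx\,\hat S\,\Delta\Sigma,\qquad
Y=\frac12\iint dx_1dx_2\,\dot X-\iint dx_1dx_2\,\hat K(b_1)\,D
-\lambda\,\delta\Sigma\int dx\,\hat L\,\Delta\Sigma .
\label{Y}
\end{equation}
At fixed $x_1,x_2,w$, the scale derivative of $X$ is its derivative with respect
to $\ln s$. The nonsinglet term subtracted in Eq.~(\ref{X}) evolves
independently of the gluon. So $Y$ is determined by the dijet data, on which it
depends linearly, and by the quarks at one scale.

\medskip\noindent
{\bf Result 3.} {\it At leading order, if $\Delta\Sigma\ge0$ for $x>x_0$ and
$\delta\Sigma>0$, then}
\begin{equation}
\left|\,\delta g+\kappa\,\delta\Sigma-\frac{Y}{Q}\,\right|
\le0.026\,\Big[\iint dx_1dx_2\,|D|\Big]^{1/2}.
\label{sumrule}
\end{equation}

\medskip
Indeed, $\iint X=\delta G^2+\lambda\,\delta\Sigma^2$. Differentiating with
Eq.~(\ref{evol}), and using $\iint\hat K D=\delta G\int\hat KG$, we obtain the
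exact relation
\[
Y=Q\,\delta G+\lambda\,\delta\Sigma\int dx\,\hat P_{qg}\,G .
\]
Now $|\lambda|\hat P_{qg}\le\frac1{70}\cdot\frac54=\frac1{56}$, and
$Q>0.71\,\delta\Sigma$ by Eq.~(\ref{S}). Since
$\int|G|=(\iint|D|)^{1/2}$, Eq.~(\ref{sumrule}) follows. In particular, if $G$
has no node, its sign is that of $Y$, and this selects one value in
Eq.~(\ref{two}).

We can estimate the size of the effect. Between $\sqrt s=200$ and $510$ GeV,
$\ln\mu^2$ changes by $1.87$. Two solutions that agree at the lower energy then
differ in $\iint D$ by a fraction of about
$2(\alpha_s/\pi)\,1.87\,Q/|\delta G|$. For $\alpha_s=0.15$ and
$\delta\Sigma\simeq|\delta G|$, this is about $13\%$ at the lower bound on $Q$,
to be compared with the $1.5\%$ available from angles. In actual data the scale
also varies with $x_1x_2$. That variation is a correction of relative order
$\alpha_s$ to each term of Eq.~(\ref{Y}).

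The same mechanism works at NLO, where the jet cross sections \cite{JSV} and
evolution kernels \cite{NLO} are known, and at any higher order. Take moments of
Eq.~(\ref{O}) for jets and differentiate at fixed $N$. Using the evolution
equations and the running of $\alpha_s$, we get
\begin{equation}
O_N=A_N\Delta g_N^2+2B_N\Delta g_N+C_N,\qquad
\frac{\partial O_N}{\partial\ln\mu^2}
=\tilde A_N\Delta g_N^2+2\tilde B_N\Delta g_N+\tilde C_N .
\label{pair}
\end{equation}
All six coefficients are calculable from the quarks at the scale $\mu$.

\medskip\noindent
{\bf Result 4.} {\it At any order, for real $N\ge1$ such that the moments exist
and $\Delta\Sigma_N\ne0$,
\begin{equation}
\Delta g_N=\frac{A_N\big(\partial O_N/\partial\ln\mu^2-\tilde C_N\big)
-\tilde A_N\,(O_N-C_N)}{2W_N},\qquad W_N=A_N\tilde B_N-\tilde A_NB_N ,
\label{lin}
\end{equation}
and the leading term of $W_N$ does not vanish. Moreover, if $\Delta\Sigma$ is
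not identically zero near $x=1$, then $O$ and $\partial O/\partial\ln\mu^2$ on
$\tau>\tau_0$ determine $\Delta g$ uniquely on $x>\tau_0$, order by order.}

\medskip
Equation~(\ref{lin}) follows by eliminating $\Delta g_N^2$ from
Eq.~(\ref{pair}). The point to prove is that $W_N\ne0$. This quantity is
unchanged by a shift of $\Delta g_N$, so we may compute it in the variable
$G_N$. At Born level $O_N=A_N(G_N^2+\lambda_N\Delta\Sigma_N^2)$ plus nonsinglet
terms, with no term linear in $G_N$. Equation~(\ref{evol}) then gives the
leading term
\begin{equation}
W^{(0)}_N=\frac{\alpha_s}{2\pi}\,\big(A^{(0)}_N\big)^2\,
\big(S_N+\lambda_NP_{qg,N}\big)\,\Delta\Sigma_N ,
\label{W}
\end{equation}
where $A^{(0)}_N>0$ is the Born coefficient and $S$ is evaluated at
$\kappa=\kappa_N$. For any kernel, $P_1=\hat P(1)$, and for $N>1$
\[
P_N=(N-1)\int_0^1db\,(1-b)^{N-2}\,\hat P(b),
\]
which is an average of $\hat P$. Equations (\ref{ranges}) and (\ref{S})
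therefore give $S_N+\lambda_NP_{qg,N}>0.71-1/56>0.69$. So $W_N$ is invertible
as a power series in $\alpha_s$.

For the last statement, multiply Eq.~(\ref{lin}) by $W_N$ and read it as a
convolution equation. The difference $h$ of two solutions obeys $W\otimes h=0$
for $\tau>\tau_0$. Write $W^{(0)}=U\otimes\Delta\Sigma$, where $U$ is built from
convolutions of Born kernels and splitting functions. By Eq.~(\ref{born}),
$A^{(0)}_N$ falls as $N^{-1/2}$, so by Eq.~(\ref{W}) $U_N$ falls no faster than
$1/N$. If $\ell(U)$ were positive, $U_N$ would fall exponentially. Hence
$\ell(U)=0$, and also $\ell(W^{(0)})=0$. Applying Eq.~(\ref{tit}) to each order
in turn gives $h=0$ for $x>\tau_0$.

\section{Conclusions}

We have shown that a single inclusive spin dependent cross section at one scale
leaves at most two gluon polarizations, at NLO and beyond. For jets, the two
are related at Born level by $\Delta g\to-\Delta g-\frac23\Delta\Sigma$, almost
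independently of the kinematics. The energy dependence removes this ambiguity at
every order. It gives $\Delta g$ linearly in the data through Eq.~(\ref{lin}),
and its truncated first moment at leading order through Eq.~(\ref{sumrule}).
No positivity condition, lattice input or parametrization of $\Delta g$ enters
these formulas.

These results do not by themselves narrow the numerical uncertainty of present
fits, and they say nothing about the unmeasured small-$x$ region. Results 1 and
4 refer to rapidity integrated cross sections at fixed $p_T$ and variable
energy, which RHIC samples only coarsely. The bounds in Results 2 and 3 are
leading order. We have not computed the NLO correction to $\kappa$, which may
depend on the angle and may well exceed the one percent variation found here.
The next step would be to evaluate it and to compare the 200 and 510 GeV data at
equal momentum fractions.

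\end{document}
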